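\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\makeatletter
\let\ps@pprintTitle\ps@empty
\makeatother
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newdefinition{rem}{Remark}[section]
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bphi}{\overline{\varphi}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\HD}{H^3_{\mathrm D}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\begin{frontmatter}
\title{On the Abels--Garcke--Gr\"un Model near a Stratified Equilibrium:\\
A Short Proof of Stability and Phase-Separation Instability}
\author{Claude}
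\date{Autonomous unpublished manuscript}

\begin{abstract}
A resting mixture of two viscous fluids may lose its stability by separating into phases or, under gravity, by overturning. For the Abels--Garcke--Gr\"un (AGG) model, Jiang, Lv and Wu recently proved four exponential stability theorems and one nonlinear instability theorem for equilibria that depend only on the height. We give a short proof of all five. Testing with the linearized chemical potential, shifted by a constant, reduces the linear problem to one quadratic form. A single energy estimate for the difference of two solutions then turns a lower bound for this form into an exponential bound, with the same rate, for the nonlinear problem. A negative rate gives the stability theorems. A positive rate, together with an ordinary differential equation for one Fourier coefficient, gives the instability theorem. For general profiles we also obtain an explicit stability condition that contains the earlier ones.
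\end{abstract}
\end{frontmatter}

\section{Introduction}

A binary fluid at rest can be driven away from equilibrium in two familiar ways. A uniform composition may split into regions rich in one component or the other, which is phase separation \cite{Cahn}. Under gravity, a heavy layer lying on a light one may overturn, which is the Rayleigh--Taylor (RT) instability. Diffuse-interface models describe both effects by coupling the Navier--Stokes equations with a Cahn--Hilliard equation.

We consider the model of Abels, Garcke and Gr\"un \cite{AGG}, in which the two fluids may have different densities. Under Neumann boundary conditions, global weak solutions were constructed in \cite{ADG} and local strong solutions in \cite{AW,Gio}. Convergence to equilibrium was proved in \cite{AGGi}, and the Lyapunov stability of energy minimizers was studied in \cite{GLW}. Jiang, Lv and Wu \cite{JLW} recently established five theorems on the stability and instability of stratified equilibria under Dirichlet conditions. The purpose of this paper is to derive all five from one estimate.

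\subsection{Problem setting}

Let $\Omega\subset\mathbb R^3$ be a bounded domain with boundary $\Gamma$. The viscosity $\nu$, the mobility $m$, the surface energy coefficient $\sigma$ and the interfacial thickness $l$ are positive constants. The gravitational constant is $g\geq0$, and $\Psi$ is the bulk potential. The pure fluids have densities $\rho_1>\rho_2>0$, and we write $\varrho_1=(\rho_1-\rho_2)/2$, $\varrho_2=(\rho_1+\rho_2)/2$.

An equilibrium profile is a function $\bphi=\bphi(x_3)$ with values in $(-1,1)$ such that
\begin{equation}\label{eq:profile}
\bmu:=\sigma\big(l^{-1}\Psi'(\bphi)-l\bphi''\big)\quad\text{has a constant derivative }\xi:=\bmu'.
\end{equation}
Primes on functions of $x_3$ stand for $\partial_3$. Put $\brho=\varrho_1\bphi+\varrho_2$. The perturbation $u=(\bv,\phi)$ of the state $(\mathbf 0,\bphi)$ solves
\begin{equation}\label{eq:AGG}
\begin{cases}
\rho\partial_t\bv+\rho(\bv\cdot\nabla)\bv-\varrho_1m\big(\nabla(\bmu+\hmu)\cdot\nabla\big)\bv-\nu\Delta\bv+\nabla q\\
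\qquad=-\sigma l\big(\Delta\phi\nabla(\phi+\bphi)+\bphi''\nabla\phi\big)-g\varrho_1\phi\mathbf e_3&\text{in }\Omega,\\
\partial_t\phi+\bv\cdot\nabla(\phi+\bphi)=m\Delta\hmu,\qquad\operatorname{div}\bv=0&\text{in }\Omega,\\
\bv=\mathbf 0,\qquad\phi=\Delta\phi=0&\text{on }\Gamma,
\end{cases}
\end{equation}
with $u(0)=u_0=(\bv_0,\phi_0)$, where
\[
\rho=\brho+\varrho_1\phi,\qquad
\hmu=\hmu(\phi)=\sigma l^{-1}\big(\Psi'(\bphi+\phi)-\Psi'(\bphi)\big)-\sigma l\Delta\phi .
\]

\subsection{Phase separation}

For $g=0$, system \eqref{eq:AGG} is called the phase-separation problem. The stability of constant states for earlier two-phase models was studied by Boyer \cite{Boyer99,Boyer01}. For \eqref{eq:AGG}, Theorem 2.1 of \cite{JLW} gives exponential stability of a general profile under either of two integral conditions, when $\nu$ or $m$ is large. Theorem 2.2 there treats affine profiles for all $\nu$ and $m$. Theorem 2.3 there shows that a constant profile beyond the stability threshold is nonlinearly unstable.

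\subsection{Rayleigh--Taylor instability}

When $g>0$ and $\bphi'>0$ somewhere, \eqref{eq:AGG} is called the CHRT problem. Without diffusion and capillarity, such a density profile is unstable \cite{JJ}. Theorems 2.4 and 2.5 of \cite{JLW} give conditions under which these two effects restore stability, for general and for affine profiles respectively. In our argument gravity changes only one coefficient, so the cases $g=0$ and $g>0$ are treated together.

\medskip
\noindent\textit{Outline of this paper.}
Section \ref{sec:main} contains the notation, the statements and a description of the method. The basic growth estimate is proved in Section \ref{sec:growth}. It is applied to stability in Section \ref{sec:stab} and to instability in Section \ref{sec:instab}.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

Our standing assumptions are those of \cite{JLW}:
\begin{itemize}
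\item[$(\mathbf{A0})$] $\Omega$ is a bounded domain of class $C^7$;
\item[$(\mathbf{A1})$] $\Psi\in C^8(-1,1)$;
\item[$(\mathbf{A2})$] $\bphi\in C^5(\overline\Omega)$ satisfies \eqref{eq:profile} and $\|\bphi\|_{L^\infty}<1$.
\end{itemize}
We write $\int$ for integration over $\Omega$ and $\|\cdot\|_k$ for the norm of $H^k=H^k(\Omega)$. The constants $c,C>0$, and those implied by $\lesssim$ and $\simeq$, do not depend on the solution or on time. Let $L^2_\sigma$ and $H^1_\sigma$ be the usual spaces of solenoidal fields with vanishing normal trace and vanishing trace, respectively. Set
\begin{gather*}
\HD=\{\chi\in H^3:\chi=\Delta\chi=0\text{ on }\Gamma\},\qquad V=H^1_\sigma\times\HD,\\
X_k=(H^k)^3\times H^{2k+1},\qquad |(\bv,\phi)|_k^2=\|\bv\|_k^2+\|\phi\|_{2k+1}^2\qquad(0\le k\le3).
\end{gather*}
The space $V$ carries the norm $|\cdot|_1$. The energy and dissipation functionals of \cite{JLW} are
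\[
\mathcal E=|u|_2^2+|\partial_tu|_0^2,\qquad \mathcal D=|u|_3^2+|\partial_tu|_1^2 .
\]
Let $0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$, with $L^2$-orthonormal eigenfunctions $\zeta_j$.

Besides the Sobolev embeddings, we use the following standard facts.
\begin{itemize}
\item Products: $\|f\chi\|_k\lesssim\|f\|_j\|\chi\|_k$ for $j\ge2$ and $0\le k\le j$. Compositions: if $f\in C^5(I)$ for a compact interval $I$, then $f(\eta)$ is bounded in $H^5$ when $\eta:\Omega\to I$ is bounded in $H^5$.
\item Elliptic estimates (\cite[Theorem 8.13]{GT}, \cite[Theorem IV.6.1]{Galdi}): for $\chi\in H^1_0$ and $\bv\in H^1_\sigma$,
\begin{equation}\label{eq:ell}
\|\chi\|_{k+2}\lesssim\|\Delta\chi\|_k\quad(0\le k\le5),\qquad
\|\bv\|_{k+2}\lesssim\|\nu\Delta\bv-\nabla q\|_k\quad(k=0,1).
\end{equation}
\item Interpolation (\cite[Chapter 1]{LM}): $|u|_1^2\lesssim|u|_0|u|_2$, and
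\begin{equation}\label{eq:LM}
L^2(0,T;X_3)\cap H^1(0,T;X_1)\subset C([0,T];X_2).
\end{equation}
\end{itemize}

A datum $u_0\in V\cap X_2$ is \emph{admissible} if $\|\bphi+\phi_0\|_{L^\infty}<1$ and
\begin{equation}\label{eq:comp}
\Delta\hmu(\phi_0)=0\quad\text{on }\Gamma .
\end{equation}
A \emph{strong solution} on $[0,T]$ is a function $u\in L^2(0,T;X_3)\cap H^1(0,T;V)$ that satisfies $|\bphi+\phi|<1$ on $\overline\Omega\times[0,T]$ and solves \eqref{eq:AGG} a.e. for some pressure $q$.

By \eqref{eq:LM}, such a solution belongs to $C([0,T];V\cap X_2)$. The equations then show that $\partial_t\phi$ is continuous in $H^1_0$ and that $\mathbb P(\rho\partial_t\bv)$ is continuous in $L^2_\sigma$, where $\mathbb P$ is the Leray projection. The operators $\mathbb P\rho(t)$ on $L^2_\sigma$ depend continuously on $t$ and are bounded below by $\rho_2$. Hence $\partial_tu\in C([0,T];L^2_\sigma\times H^1_0)$. Taking the trace of the phase equation, we see that $u(t)$ is admissible for every $t\in[0,T]$.

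Like \cite{JLW}, we start from the local existence theorem of Lv.

\begin{pro}[{\cite[Theorem 2.1]{Lv}}]\label{pro:local}
Assume $(\mathbf{A0})$--$(\mathbf{A2})$ and $g\ge0$. For every admissible datum, \eqref{eq:AGG} has a strong solution on some interval $[0,T_0]$, $T_0>0$.
\end{pro}

In \cite{Lv} the statement is printed for $g>0$ and without \eqref{eq:comp}. The form above is the one recalled in \cite[Section 2.1]{JLW}. It is the only result about \eqref{eq:AGG} that we quote, and we need neither a lower bound on $T_0$ nor any estimate on the local solution.

\subsection{Stability and instability results}

We call the equilibrium \emph{exponentially stable} if there are $\varepsilon,c_1,c_2>0$ with the following property. Every $u_0\in V\cap X_2$ satisfying \eqref{eq:comp} and $|u_0|_2<\varepsilon$ generates a unique global strong solution $u\in C([0,\infty);V\cap X_2)$, and
\begin{equation}\label{eq:decay}
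e^{c_1t}\mathcal E(t)+\int_0^te^{c_1\tau}\mathcal D(\tau)\dd\tau\le c_2|u_0|_2^2\qquad\text{for all }t\ge0.
\end{equation}
Define
\[
W=\Psi''(\bphi),\qquad L=\sigma(l^{-1}W-l\Delta),\qquad \beta=\xi+g\varrho_1,
\]
and let $\kappa$ be the smallest Dirichlet eigenvalue of $L$. Note that $\kappa$ and $\beta$ do not depend on $\nu$ or $m$.

\begin{thm}\label{thm:general}
Assume $(\mathbf{A0})$--$(\mathbf{A2})$ and $g\ge0$. The equilibrium is exponentially stable if
\begin{equation}\label{eq:crit}
\kappa>0\qquad\text{and}\qquad4\nu m\lambda_1^2\kappa^2>\beta^2 .
\end{equation}
Each of the following conditions implies $\kappa>0$, and hence exponential stability for all sufficiently large $\nu$ or $m$:
\begin{itemize}
\item[(a)] $\displaystyle\sup_{0\ne\chi\in\HD}\frac{-\int\Delta(W\chi)\Delta\chi}{\|\nabla\Delta\chi\|_0^2}<l^2$;
\item[(b)] $\displaystyle\int W|\nabla\chi|^2-\frac12\int W''\chi^2\ge0$ for all $\chi\in H^1_0$.
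\end{itemize}
\end{thm}

Differentiating the definition of $\bmu$ gives
\begin{equation}\label{eq:Lphi}
L\bphi'=\xi .
\end{equation}
Suppose that $\bphi'$ is a constant $s$. Then $\xi=\sigma l^{-1}Ws$, so $W$ is constant if $s\neq0$. It is obviously constant if $s=0$. For such profiles we define
\[
\Lambda_j=-m\sigma\lambda_j(l\lambda_j+l^{-1}W),\qquad\Lambda=\max_{j\ge1}\Lambda_j .
\]
The maximum exists because $\Lambda_j\to-\infty$, and its sign is opposite to that of $l^2\lambda_1+W$.

\begin{thm}\label{thm:affine}
Assume $(\mathbf{A0})$--$(\mathbf{A2})$, $\bphi'\equiv s$ and $l^2\lambda_1+W>0$. If either $g=0$, or $g>0$ and $\sigma l\lambda_1s>g\varrho_1$, then the equilibrium is exponentially stable for all $\nu,m>0$.
\end{thm}

\begin{thm}\label{thm:instab}
Assume $(\mathbf{A0})$, $(\mathbf{A1})$, $g=0$, $\bphi\equiv\alpha\in(-1,1)$ and $l^2\lambda_1+\Psi''(\alpha)<0$. Let $\psi=\zeta_j$, where $\Lambda_j=\Lambda$. There exist $\epsilon_0>0$ and $\phi^{\mathrm r}\in\HD\cap H^5$ such that, for every $\delta\in(0,\epsilon_0)$, the datum $(\mathbf 0,\delta\psi+\delta^2\phi^{\mathrm r})$ is admissible, its strong solution exists beyond the time $T^\delta=\Lambda^{-1}\ln(\epsilon_0/\delta)$, and
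\[
\|\phi(T^\delta)\|_0\ge\frac{\epsilon_0}2\|\psi\|_0 .
\]
\end{thm}

\begin{rem}
These statements contain Theorems 2.1--2.5 of \cite{JLW}. Theorem \ref{thm:general} gives Theorems 2.1 and 2.4 there. The other three are phrased in terms of
\[
\varpi_{\mathrm d}=\sup_{0\neq\chi\in\HD}\frac{\|\Delta\chi\|_0^2}{\|\nabla\Delta\chi\|_0^2},
\]
which equals $1/\lambda_1$ by Poincar\'e's inequality and the choice $\chi=\zeta_1$.

Theorem 2.2 there assumes $l^2>-W\varpi_{\mathrm d}$, and Theorem 2.3 there assumes $l^2<-W\varpi_{\mathrm d}$. These are our two sign conditions. The rate in the latter theorem is the supremum of $-m\sigma(l\|\nabla\Delta\chi\|_0^2+l^{-1}W\|\Delta\chi\|_0^2)$ over $\chi\in\HD$ with $\|\nabla\chi\|_0=1$. Expansion in the $\zeta_j$ shows that it equals $\Lambda$.

Theorem 2.5 there assumes that $\sigma ls/(g\varrho_1)$ exceeds a constant $\varpi_{\mathrm R}\ge\varpi_{\mathrm d}$, so $\sigma l\lambda_1s>g\varrho_1$. When $W<0$, it also assumes
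\[
l^2>-W\sup_{0\neq\chi\in\HD}\frac{\sigma ls\|\Delta\chi\|_0^2-g\varrho_1\|\nabla\chi\|_0^2}{\sigma ls\|\nabla\Delta\chi\|_0^2-g\varrho_1\|\Delta\chi\|_0^2},
\]
and $\chi=\zeta_1$ gives $l^2\lambda_1+W>0$. Thus Theorem \ref{thm:affine} applies. We do not discuss the Neumann variants mentioned in the remarks of \cite{JLW}.
\end{rem}

\subsection{Strategy of proofs}

In \cite{JLW}, a different energy identity is derived for each type of stability hypothesis. Instability requires a further energy inequality, a variational construction of the growing mode, and an error estimate between the linear and nonlinear solutions.

We test the equations with $(\bv,(L-\theta)\phi)$ for a constant $\theta$. By \eqref{eq:Lphi}, the capillary and transport terms cancel for every profile, up to one term of order zero. What remains is a quadratic form $Q$. Proposition \ref{pro:growth} shows that if $Q$ permits at most the rate $\gamma$, of either sign, then so does the nonlinear problem. The stability theorems become inequalities for $Q$ alone. In particular, (a) and (b) serve only to exclude a nonpositive eigenvalue of $L$. In the unstable case the proposition already gives the sharp upper bound $C\delta e^{\Lambda t}$, and the lower bound comes from the scalar equation for $\int\phi\psi$.

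Several ingredients are not new. Testing with the chemical potential is the linearized form of the energy law of \cite{AGG}. From \cite{JLW} we keep the recovery of spatial derivatives from $\partial_tu$ by elliptic estimates, and the formula for $\phi^{\mathrm r}$. The multiplier $L\phi$ appears there in combination with $\phi$ (Lemma 3.5), and our choice of $\theta$ for affine profiles reproduces the multipliers of Lemmas 3.6 and 5.1 there. Estimating $\partial_tu$ by comparing a solution with its time translate is a classical device of nonlinear semigroup theory \cite{Kato}. The choice of escape time and the treatment of the nonlinearity as a quadratic error go back to the bootstrap method of \cite{GS,GHS}.

\section{A Growth Estimate for the Perturbed System}\label{sec:growth}

\subsection{The quadratic form}

By \eqref{eq:Lphi}, the linear part of the capillary force is
\[
-\sigma l\big(\Delta\phi\nabla\bphi+\bphi''\nabla\phi\big)=(\bphi'L\phi-\xi\phi)\mathbf e_3-\nabla(\sigma l\bphi''\phi).
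\]
We absorb the gradient into $q$ and put $R(\phi)=\hmu(\phi)-L\phi$. The evolution equations in \eqref{eq:AGG} become
\begin{equation}\label{eq:sys}
\begin{cases}
\rho\partial_t\bv-\nu\Delta\bv-\varrho_1m\xi\partial_3\bv+(\beta\phi-\bphi'L\phi)\mathbf e_3+\nabla q=F(u),\\
\partial_t\phi-m\Delta L\phi+\bphi'\bv_3=G(u),
\end{cases}
\end{equation}
where
\[
F(u)=\varrho_1m(\nabla\hmu\cdot\nabla)\bv-(\rho\bv\cdot\nabla)\bv-\sigma l\Delta\phi\nabla\phi,\qquad
G(u)=m\Delta R(\phi)-\bv\cdot\nabla\phi .
\]
Fix $\theta\in\mathbb R$ and set $K=L-\theta$. Both $L$ and $K$ map $\HD$ into $H^1_0$. For $w=(\bz,\chi)$, define
\begin{align*}
E_\rho(w)&=\int\Big(\rho|\bz|^2+\sigma l|\nabla\chi|^2+(\sigma l^{-1}W-\theta)\chi^2\Big),\\
Q(w)&=\nu\|\nabla\bz\|_0^2+m\int\nabla L\chi\cdot\nabla K\chi+\int(\beta-\theta\bphi')\chi\bz_3 .
\end{align*}
On $V$ we have $E_\rho(w)=\int(\rho|\bz|^2+\chi K\chi)$, and $Q$ is a bounded quadratic form.

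The fields $\nabla L\chi$ and $\nabla K\chi$ differ from $-\sigma l\nabla\Delta\chi$ by terms whose $L^2$ norms are at most $C\|\chi\|_1$. Also $\|\chi\|_3\lesssim\|\nabla\Delta\chi\|_0$ on $\HD$, by \eqref{eq:ell} and Poincar\'e's inequality. Hence
\begin{equation}\label{eq:garding}
Q(w)\ge c|w|_1^2-C|w|_0^2\qquad\text{for }w\in V .
\end{equation}
For $\gamma\in\mathbb R$, consider the condition
\begin{equation}\label{eq:H}
\text{there is }\theta<\kappa\text{ such that }\quad Q(w)+\gamma E_{\brho}(w)\ge0\quad\text{for all }w\in V .\tag{$\mathrm H_\gamma$}
\end{equation}
If $\theta<\kappa$, the form of $K$ is coercive on $H^1_0$. Thus $E_\rho(w)\simeq|w|_0^2$ on $L^2_\sigma\times H^1_0$, uniformly for $\rho_2\le\rho\le\rho_1$.

\begin{pro}\label{pro:growth}
Assume $(\mathbf{A0})$--$(\mathbf{A2})$, and let \eqref{eq:H} hold for some $\gamma\ne0$. There are $\varepsilon,C>0$ with the following property. If $T>0$ and $u_0\in V\cap X_2$ satisfies \eqref{eq:comp} and
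\[
|u_0|_2\max\{1,e^{\gamma T}\}\le\varepsilon,
\]
then $u_0$ is admissible, \eqref{eq:AGG} has a unique strong solution on $[0,T]$, and
\begin{equation}\label{eq:growth}
e^{-2\gamma t}\mathcal E(t)+\int_0^te^{-(2\gamma+|\gamma|)\tau}\mathcal D(\tau)\dd\tau\le C|u_0|_2^2\qquad(0\le t\le T).
\end{equation}
\end{pro}

\subsection{Three estimates}

Choose $r_0\in(0,1]$ so that $|u|_2\le r_0$ implies $\|\bphi+\phi\|_{L^\infty}\le(1+\|\bphi\|_{L^\infty})/2$. In this subsection $u=(\bv,\phi)$ and $\widetilde u=(\widetilde\bv,\widetilde\phi)$ lie in the ball $|\cdot|_2\le r_0$, and
\[
w=(\bz,\chi)=u-\widetilde u,\qquad r=|u|_2+|\widetilde u|_2 .
\]
Note that $R$, $F$ and $G$ vanish at $0$.

\begin{lem}\label{lem:lip}
We have $\|R(\phi)-R(\widetilde\phi)\|_k\lesssim r\|\chi\|_k$ for $0\le k\le5$, and
\begin{equation}\label{eq:lip}
\|F(u)-F(\widetilde u)\|_{L^{3/2}}+\|G(u)-G(\widetilde u)\|_{L^{3/2}}\lesssim r|w|_1 .
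\end{equation}
\end{lem}

\begin{proof}
With $\phi_\tau=\widetilde\phi+\tau\chi$,
\[
R(\phi)-R(\widetilde\phi)=\sigma l^{-1}\chi\int_0^1\!\!\int_0^1\phi_\tau\Psi'''(\bphi+\tau'\phi_\tau)\dd\tau'\dd\tau .
\]
The double integral is $O(r)$ in $H^5$, which proves the first claim. Taking $k=2$ handles the term $m\Delta R$ in $G$.

Every other term of $F$ and $G$ is a product of two of the factors
\[
\nabla\hmu,\quad\nabla\bv,\quad\rho\bv,\quad\bv,\quad\Delta\phi,\quad\nabla\phi .
\]
Each factor is $O(r)$ in $H^1\subset L^6$, and its values at $u$ and $\widetilde u$ differ by $O(|w|_1)$ in $L^2$. For $\hmu=L\phi+R(\phi)$, both facts use the first claim. H\"older's inequality with $\frac16+\frac12=\frac23$ gives \eqref{eq:lip}.
\end{proof}

\begin{lem}\label{lem:ell}
If $u$ is a strong solution, then
\[
|\partial_tu|_0\lesssim|u|_2\lesssim|\partial_tu|_0+|u|_0\quad\text{for all }t,\qquad
|u|_3\lesssim|\partial_tu|_1+|u|_0\quad\text{for a.e. }t .
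\]
\end{lem}

\begin{proof}
Let $k\in\{0,1\}$. The functions $\rho$, $\rho\bv$ and $\nabla\hmu$ are bounded in $H^2$, and $\nabla\phi$ is bounded in $H^4$. The product estimate and Lemma \ref{lem:lip} give
\[
\|F(u)\|_k\lesssim|u|_{k+1},\qquad\|G(u)\|_{2k+1}\lesssim|u|_{k+1}+\|\bv\|_{2k+1}.
\]
To obtain $|\partial_tu|_0\lesssim|u|_2$, test the first equation of \eqref{eq:sys} with $\partial_t\bv$ and take the $H^1$ norm of the second.

Conversely, apply \eqref{eq:ell} to $\bv$, and then to $\phi$ and $\Delta\phi$. Since $2k+1\le k+2$, \eqref{eq:sys} yields
\[
\|\bv\|_{k+2}\lesssim|\partial_tu|_k+|u|_{k+1},\qquad
\|\phi\|_{2k+5}\lesssim\|\Delta^2\phi\|_{2k+1}\lesssim|\partial_tu|_k+|u|_{k+1}+\|\bv\|_{k+2}.
\]
Thus $|u|_{k+2}\lesssim|\partial_tu|_k+|u|_{k+1}$. For $k=0$, we absorb $|u|_1$ by interpolation. For $k=1$, we insert the resulting bound on $|u|_2$.
\end{proof}

The next lemma is the only energy estimate in the paper.

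\begin{lem}\label{lem:energy}
If $u$ and $\widetilde u$ are strong solutions and $\rho=\brho+\varrho_1\phi$, then for a.e. $t$
\begin{equation}\label{eq:energy}
\Big|\frac12\frac{\mathrm d}{\mathrm dt}E_\rho(w)+Q(w)\Big|\lesssim r|w|_1^2 .
\end{equation}
\end{lem}

\begin{proof}
The function $E_\rho(w)$ is absolutely continuous, because $w\in H^1(0,T;V)$ and $\rho\in H^1(0,T;L^\infty)$. Subtract the two copies of \eqref{eq:sys}. The difference of the inertial terms is $\rho\partial_t\bz+\varrho_1\chi\partial_t\widetilde\bv$.

Test the two equations with $\bz$ and $K\chi$, respectively. The pressure and $\partial_3\bz$ contribute nothing. The coupling terms add up to
\[
\int(\beta\chi-\bphi'L\chi)\bz_3+\int\bphi'\bz_3(L-\theta)\chi=\int(\beta-\theta\bphi')\chi\bz_3 .
\]
Therefore
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}E_\rho(w)+Q(w)
={}&\int\Big(F(u)-F(\widetilde u)-\varrho_1\chi\partial_t\widetilde\bv+\frac{\varrho_1}2\partial_t\phi\,\bz\Big)\cdot\bz\\
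&+\int\big(G(u)-G(\widetilde u)\big)K\chi .
\end{align*}
By Lemma \ref{lem:ell}, $\partial_t\widetilde\bv$ and $\partial_t\phi$ are $O(r)$ in $L^2$, while $\chi$ and $\bz$ are $O(|w|_1)$ in $L^6$. Together with \eqref{eq:lip}, this shows that both brackets are $O(r|w|_1)$ in $L^{3/2}$. Since $\|\bz\|_{L^3}+\|K\chi\|_{L^3}\lesssim|w|_1$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{pro:growth}}

\emph{A differential inequality.} Let $u$ be a strong solution with $|u(t)|_2\le r_0$, and set
\[
Y=E_\rho(u)+E_\rho(\partial_tu),\qquad
P=(Q+\gamma E_{\brho})(u)+(Q+\gamma E_{\brho})(\partial_tu).
\]
By \eqref{eq:H}, Lemma \ref{lem:ell} and \eqref{eq:garding},
\begin{equation}\label{eq:equiv}
P\ge0,\qquad Y\simeq|u|_2^2\simeq\mathcal E,\qquad\mathcal D\lesssim P+Y .
\end{equation}
Integrate \eqref{eq:energy} over $[t_1,t_2]$, once with $\widetilde u=0$ and once with $\widetilde u=u(\cdot+h)$. Divide the second inequality by $h^2$ and let $h\downarrow0$. The difference quotients converge to $\partial_tu$ in $C([t_1,t_2];X_0)$ and in $L^2(t_1,t_2;V)$. Adding the results, we get
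\[
\Big|\frac{Y(t_2)-Y(t_1)}2+\int_{t_1}^{t_2}\big(Q(u)+Q(\partial_tu)\big)\dd t\Big|\lesssim\int_{t_1}^{t_2}|u|_2\,\mathcal D\dd t .
\]
In particular, $Y$ is absolutely continuous. Since $\|\rho-\brho\|_{L^\infty}\lesssim|u|_2$, \eqref{eq:equiv} gives
\[
\tfrac12Y'+P\le\gamma Y+C|u|_2(P+Y).
\]
Hence there is $r_1\in(0,r_0]$ such that, as long as $|u|_2\le r_1$,
\begin{equation}\label{eq:ode}
Y'+P\le(2\gamma+C|u|_2)Y .
\end{equation}
We also take $r_1$ so small that, for two solutions in the ball $|\cdot|_2\le r_1$, \eqref{eq:energy} and \eqref{eq:garding} imply
\begin{equation}\label{eq:unique}
\frac{\mathrm d}{\mathrm dt}E_\rho(w)\le CE_\rho(w).
\end{equation}

\emph{The a priori bound.} Put $M=\max\{1,e^{\gamma T}\}$, and let $u$ be any strong solution on $[0,T']\subset[0,T]$. Suppose that
\begin{equation}\label{eq:boot}
|u(t)|_2\le r_1M^{-1}e^{\gamma t}\qquad\text{on }[0,t_0].
\end{equation}
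Then $|u|_2\le r_1$ on $[0,t_0]$, and $\int_0^{t_0}|u|_2\dd t\le r_1/|\gamma|$. Gronwall's lemma applied to \eqref{eq:ode} gives
\begin{equation}\label{eq:gron}
e^{-2\gamma t}Y(t)+\int_0^te^{-2\gamma\tau}P\dd\tau\le e^{Cr_1/|\gamma|}\,Y(0)\qquad\text{on }[0,t_0].
\end{equation}
In particular, $|u(t)|_2\le C_1|u_0|_2e^{\gamma t}$ with $C_1\ge1$ independent of $T$.

Take $\varepsilon=r_1/(2C_1)$. Then $u_0$ is admissible, \eqref{eq:boot} holds strictly at $t=0$, and the last bound improves \eqref{eq:boot} by a factor $\frac12$. By continuity, \eqref{eq:boot} and \eqref{eq:gron} hold on all of $[0,T']$. With \eqref{eq:equiv}, they give \eqref{eq:growth} on $[0,T']$.

\emph{Uniqueness and existence.} Every strong solution starting from $u_0$ stays in the ball $|\cdot|_2\le r_1$ up to time $T$, so \eqref{eq:unique} gives uniqueness.

Let $T_*$ be the supremum of those $T'\le T$ for which a strong solution exists on $[0,T']$. Proposition \ref{pro:local} shows that $T_*>0$. By \eqref{eq:growth}, $\int_0^{T_*}\mathcal D\dd t<\infty$. Since also $|u|_2\le r_1$, the function $u$ is a strong solution on the closed interval $[0,T_*]$, and so $u(T_*)$ is admissible. Proposition \ref{pro:local} continues $u$ beyond $T_*$. Hence $T_*=T$.\hfill$\square$

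\section{Stability Results for the Phase-Separation and CHRT Problems}\label{sec:stab}

If \eqref{eq:H} holds with $\gamma<0$, then Proposition \ref{pro:growth} applies to every $T$ with the same $\varepsilon$. It gives \eqref{eq:decay} with $c_1=|\gamma|$. So it suffices to verify \eqref{eq:H} with a negative $\gamma$.

\subsection{Proof of Theorem \ref{thm:general}}

Assume \eqref{eq:crit} and take $\theta=0$. Poincar\'e's inequality for $\bz$ and $L\chi$, and the bound $\|\chi\|_0\le\kappa^{-1}\|L\chi\|_0$, give
\[
Q(w)\ge\nu\lambda_1\|\bz\|_0^2+m\lambda_1\|L\chi\|_0^2-|\beta|\kappa^{-1}\|\bz\|_0\|L\chi\|_0 .
\]
By \eqref{eq:crit}, the right-hand side is a positive definite form in $(\|\bz\|_0,\|L\chi\|_0)$. On the other hand,
\[
E_{\brho}(w)\le\rho_1\|\bz\|_0^2+\kappa^{-1}\|L\chi\|_0^2 .
\]
Thus \eqref{eq:H} holds for some $\gamma<0$.

It remains to show that (a) and (b) both fail if $\kappa\le0$. The smallest Dirichlet eigenvalue of $-l^2\Delta+\tau W$ is continuous in $\tau$. It is positive at $\tau=0$ and nonpositive at $\tau=1$. Hence there are $\tau\in(0,1]$ and $0\ne\chi\in H^1_0$ with
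\[
W\chi=l^2\tau^{-1}\Delta\chi .
\]
This equation and \eqref{eq:ell} imply $\chi\in\HD$. Integration by parts gives
\begin{gather*}
-\int\Delta(W\chi)\Delta\chi=\int\nabla(W\chi)\cdot\nabla\Delta\chi=l^2\tau^{-1}\|\nabla\Delta\chi\|_0^2,\\
\int W|\nabla\chi|^2-\frac12\int W''\chi^2=-\int W\chi\Delta\chi=-l^2\tau^{-1}\|\Delta\chi\|_0^2<0 .
\end{gather*}
The first line contradicts (a), and the second contradicts (b).\hfill$\square$

\subsection{Proof of Theorem \ref{thm:affine}}

The following lemma will also be used in the unstable case.

\begin{lem}\label{lem:affine}
Let $\bphi'\equiv s$, and suppose that $bs=g\varrho_1$ for some $b<\sigma l\lambda_1$. Then \eqref{eq:H} holds with $\gamma=\max\{\Lambda,-\nu\lambda_1/\rho_1\}$.
\end{lem}

\begin{proof}
Take $\theta=\sigma l^{-1}W+b$. Since $\xi=\sigma l^{-1}Ws$, we have $\beta-\theta s=0$, so $Q$ has no coupling term. The operator $K=-\sigma l\Delta-b$ has the positive eigenvalues $k_j=\sigma l\lambda_j-b$, so $\theta<\kappa$. For $\chi=\sum_j\chi_j\zeta_j$,
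\[
Q(w)=\nu\|\nabla\bz\|_0^2-\sum_j\Lambda_jk_j\chi_j^2
\ge\frac{\nu\lambda_1}{\rho_1}\int\brho|\bz|^2-\Lambda\int\chi K\chi\ge-\gamma E_{\brho}(w).\qedhere
\]
\end{proof}

Under the hypotheses of Theorem \ref{thm:affine}, $\Lambda<0$. Lemma \ref{lem:affine} applies with $b=0$ if $g=0$, and with $b=g\varrho_1/s$ if $g>0$. In both cases it gives a negative $\gamma$.\hfill$\square$

\section{Phase-Separation Instability}\label{sec:instab}

We prove Theorem \ref{thm:instab}. Now $\Lambda>0$, and Lemma \ref{lem:affine} with $b=0$ gives \eqref{eq:H} with $\gamma=\Lambda$.

\emph{The initial data.} By \eqref{eq:ell}, $\psi\in H^7\subset C^5(\overline\Omega)$. Moreover, $\psi=\Delta\psi=\Delta^2\psi=0$ on $\Gamma$. For $\phi_0\in\HD\cap H^5$, the chain rule turns \eqref{eq:comp} into
\begin{equation}\label{eq:comp2}
l^2\Delta^2\phi_0=\Psi'''(\alpha)|\nabla\phi_0|^2\quad\text{on }\Gamma .
\end{equation}
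Let $d\in C^5(\overline\Omega)$ agree near $\Gamma$ with the distance to $\Gamma$. Following \cite{JLW}, set
\[
\phi^{\mathrm r}=\frac{\Psi'''(\alpha)}{24l^2}\,d^2\psi^2 .
\]
Fix $x_0\in\Gamma$, and let $y$ be the component of $x-x_0$ along the inner normal at $x_0$. Since $d$ and $\psi$ vanish on $\Gamma$,
\[
d^2\psi^2=|\nabla\psi(x_0)|^2y^4+O(|x-x_0|^5).
\]
So on $\Gamma$, $\phi^{\mathrm r}$ and its derivatives of order at most three vanish, and $l^2\Delta^2\phi^{\mathrm r}=\Psi'''(\alpha)|\nabla\psi|^2$. It follows that $\phi^{\mathrm r}\in\HD\cap H^5$ and that $\phi_0=\delta\psi+\delta^2\phi^{\mathrm r}$ satisfies \eqref{eq:comp2} for every $\delta$.

\emph{The escape.} For $\delta\le1$, the datum $u_0=(\mathbf 0,\phi_0)$ satisfies $|u_0|_2\le C_2\delta$. Let $0<\delta<\epsilon_0\le\min\{1,\varepsilon/C_2\}$. Then $|u_0|_2e^{\Lambda T^\delta}\le\varepsilon$. By Proposition \ref{pro:growth}, the solution exists on $[0,T^\delta]$ and satisfies
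\[
|u(t)|_2\lesssim\delta e^{\Lambda t}
\]
there. By Proposition \ref{pro:local}, it continues beyond $T^\delta$.

Put $a(t)=\int\phi(t)\psi$. Test the second equation of \eqref{eq:sys} with $\psi$, noting that $\bphi'=0$ and that $\phi$, $L\phi$ and $\psi$ vanish on $\Gamma$. By \eqref{eq:lip} with $\widetilde u=0$,
\[
|a'-\Lambda a|=\Big|\int G(u)\psi\Big|\lesssim|u|_2^2\lesssim\delta^2e^{2\Lambda t},\qquad|a(0)-\delta|\lesssim\delta^2 .
\]
Integration gives $|a(t)-\delta e^{\Lambda t}|\le C_3\delta^2e^{2\Lambda t}$ on $[0,T^\delta]$, with $C_3$ independent of $\delta$ and $\epsilon_0$. We finally require $\epsilon_0\le1/(2C_3)$. Since $\|\psi\|_0=1$ and $\delta e^{\Lambda T^\delta}=\epsilon_0$,
\[
\|\phi(T^\delta)\|_0\ge a(T^\delta)\ge\epsilon_0-C_3\epsilon_0^2\ge\frac{\epsilon_0}2\|\psi\|_0 .
\]
This proves Theorem \ref{thm:instab}.\hfill$\square$

\end{document}
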